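# Uniform and sharp false discovery control for the cumulative ℓ-value procedure

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the sparse Gaussian sequence model, Abraham, Castillo and Roquain showed that the empirical Bayes cumulative ℓ-value procedure has false discovery rate (FDR) tending to the nominal level $t$ when all signals are strong. We prove FDR control with no condition on the signals. With $s$ signals among $n$ coordinates and $L=\log(n/s)$, the FDR is at most $t+C(\log L)/L$. This bound is non-asymptotic, holds simultaneously over all levels, and extends to hierarchical Bayes. For the quasi-Cauchy slab and $s\gg L/\log L$, the worst-case FDR is $t+(\frac{1-t}{2}+o(1))(\log L)/L$. At the detection boundary the FDR tends to $t$ from below. We also show that heavy tails are needed: for any finite-variance slab, the FDR can tend to one along sparse vectors.

## 1. Setting and previous results

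We observe independent $X_i\sim\mathcal N(\theta_i,1)$, $1\le i\le n$. Let $S=\{i:\theta_i\ne0\}$ and, for an integer $s\ge1$, set
$$\ell_0[s]=\{\theta:|S|\le s\},\qquad L=\log(n/s),\qquad \varepsilon=\frac{\log L}{L}.$$
A rejection set $\mathcal R$ has false discovery proportion $\mathrm{FDP}(\mathcal R)=|\mathcal R\setminus S|/(1\vee|\mathcal R|)$. The FDR is its expectation. The false negative rate (FNR) is $E|S\setminus\mathcal R|/(1\vee|S|)$.

Consider the prior $((1-w)\delta_0+w\Gamma)^{\otimes n}$, where the slab $\Gamma$ is symmetric with no atom at zero. Let $\phi$ be the standard normal density, $g=\phi*\Gamma$, and $\bar\Phi,\bar G$ their upper tail functions. Put
$$\ell(x;w)=\frac{(1-w)\phi(x)}{(1-w)\phi(x)+wg(x)},\qquad \Lambda(w)=\sum_i\log\{(1-w)\phi(X_i)+wg(X_i)\}.$$
We treat two versions of the posterior null probabilities.

* **Empirical Bayes (EB).** Here $\ell_i=\ell(X_i;\hat w)$, where $\hat w$ maximises $\Lambda$ on $[1/n,1]$.
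* **Hierarchical Bayes (HB).** Here $\ell_i=\int\ell(X_i;w)\,\Pi(dw\mid X)$. The weight $w$ has a prior density $\psi$ such that $w^{1-a}\psi(w)$ is nonincreasing, for a fixed $a\ge1$. The density may depend on $n$. This includes every Beta$(a,b)$ prior with $b\ge1$.

Let $\mathcal R_k$ index the $k$ largest $|X_i|$. Its posterior FDR is $\bar\ell_k=k^{-1}\sum_{i\in\mathcal R_k}\ell_i$, which is nondecreasing in $k$. Set $\bar\ell_0=0$. The **cumulative ℓ-value (Cℓ) procedure** at level $t\in(0,1)$ rejects $\mathcal R_k$ for the largest $k$ with $\bar\ell_k\le t$ [7, 9]. We write $\mathrm{FDP}_t$, $\mathrm{FDR}_t$ and $\mathrm{FNR}_t$ for its errors.

The EB **q-value procedure** rejects $i$ when $q(X_i;\hat w)<t$. The function $q(x;w)$ is defined like $\ell(x;w)$, with $\bar\Phi(|x|),\bar G(|x|)$ in place of $\phi(x),g(x)$.

### Best previous results

Abraham, Castillo and Roquain [1] study the EB Cℓ procedure with the quasi-Cauchy slab, for which $g(x)=(2\pi)^{-1/2}x^{-2}(1-e^{-x^2/2})$. They assume $L\to\infty$ and exactly $s\to\infty$ signals, all of size at least $\sqrt{2L}+v_n$. They prove the following.

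* If $v_n\to\infty$, then $\mathrm{FDR}_t\to t$ and $\mathrm{FNR}_t\to0$.
* If $v_n\ge3\sqrt{\log L}$ and $s\ge(\log n)^3$, then $c\varepsilon\le\mathrm{FDR}_t-t\le C\varepsilon$, with unspecified constants.
* If $v_n$ is constant, then $\mathrm{FDR}_t\le ct+o(1)$ for some $c$. They expect the best $c$ to exceed one.

They leave general signals, hierarchical Bayes and non-asymptotic bounds open [1, Sections 3.1 and 3.5].

Castillo and Roquain [5] obtain bounds uniform over $\ell_0[s]$ for two other procedures, assuming $s\le n^\upsilon$ with $\upsilon<1$. Thresholding the ℓ-values at a fixed level gives a vanishing FDR. A slightly modified q-value procedure has FDR at most $Ct$, with $C$ unspecified.

Later work establishes sharp FDR+FNR minimaxity of ℓ-value thresholding [2] and develops analogues for the horseshoe prior [3]. To my knowledge, uniform control for the Cℓ procedure has remained open.

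## 2. New results

Theorems 1–3 assume:

**(H)** The density $g$ is regularly varying at $+\infty$ with index $-1-\alpha$, where $0<\alpha<2$.

The quasi-Cauchy and Cauchy slabs have $\alpha=1$.

**Theorem 1 (arbitrary signals).** Consider EB or HB.

**(a)** There is $C=C(\Gamma,a)$ such that, for all $n,s$ with $L\ge3$ and all $\theta\in\ell_0[s]$,
$$E_\theta\max_{1\le k\le n}\big(\mathrm{FDP}(\mathcal R_k)-\bar\ell_k\big)_+\le C\varepsilon .$$
In particular, $E_\theta\sup_{0<t<1}(\mathrm{FDP}_t-t)_+\le C\varepsilon$, and $\mathrm{FDR}_t\le t+C\varepsilon$ for every $t$.

**(b)** For fixed $t$, along any sequence $(n,s)$ with $L\to\infty$,
$$\sup_{\theta\in\ell_0[s]}E_\theta(\mathrm{FDP}_t-t)_+\le\Big(\frac{\alpha(1-t)}2+o(1)\Big)\varepsilon .$$

Part (a) allows the level to be chosen after seeing the data. Neither part requires $s\to\infty$ or polynomial sparsity.

**Theorem 2 (second-order expansion).** Consider EB, or HB with a fixed Beta$(a,b)$ prior, $a,b\ge1$. Fix $t$. Take a sequence of vectors $\theta$ with $|S|=s\to\infty$ and $L\to\infty$. Set
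$$u_j=|\theta_j|-\sqrt{2L},\qquad \rho=\frac1s\sum_{j\in S}\Phi(u_j),\qquad d=\frac1s\sum_{j\in S}\phi(u_j),$$
and assume $\liminf\rho>0$. Then $E|\mathrm{FDP}_t-t|\to0$ and $\mathrm{FNR}_t=1-\rho+o(1)$. If also $s\varepsilon\to\infty$, then
$$\mathrm{FDR}_t-t=\frac{(1-t)\varepsilon}{2}\Big\{\alpha+o(1)-(1+o(1))\frac{\sqrt{2L}\,d}{\rho}\Big\}.$$

For the procedures in Theorem 2, with $L\to\infty$ and $s\varepsilon\to\infty$, there are three immediate consequences.

1. **The exact worst case.** Taking very large signals in Theorem 2 and using Theorem 1(b) gives
$$\sup_{\theta\in\ell_0[s]}\mathrm{FDR}_t=t+\Big(\frac{\alpha(1-t)}2+o(1)\Big)\frac{\log\log(n/s)}{\log(n/s)}.$$
The same expansion holds whenever $|S|=s$ and all $u_j\ge v_n>0$ with $v_n^2-\log L\to\infty$. This identifies the constant in [1, Theorem 2], under weaker assumptions.

2. **The boundary.** For fixed $v$, we have $\mathrm{FDR}_t\to t$ uniformly over vectors with $|S|=s$ and all $u_j\ge v$. The constant expected in [1] to exceed one therefore equals one. If all $u_j=v$, then
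$$\mathrm{FDR}_t-t\sim-(1-t)\frac{\phi(v)}{\Phi(v)}\frac{\log L}{\sqrt{2L}}.$$

3. **The change of sign.** If all $u_j=\sqrt{\log L+c}$, the expression in braces tends to $\alpha-e^{-c/2}/\sqrt\pi$. The procedure changes from conservative to anticonservative at $c=-\log(\pi\alpha^2)$.

**Theorem 3 (q-values).** For fixed $t$ and $L\to\infty$, the unmodified EB q-value procedure satisfies $\sup_{\theta\in\ell_0[s]}\mathrm{FDR}\le t+o(1)$.

**Theorem 4 (lighter tails fail).** Instead of (H), suppose $\bar G(x)=O(x^{-2})$. For each $t\in(0,1)$ there are $s_n=o(n)$ and $\theta^{(n)}\in\ell_0[s_n]$ along which the FDRs of the EB Cℓ and q-value procedures tend to one.

Theorem 4 covers all finite-variance slabs, including the Laplace slab. Among Student slabs, the EB procedures thus have uniform asymptotic control for every $s_n=o(n)$ exactly when the number of degrees of freedom is below two.

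**Method.** The proofs in [1, 5] locate $\hat w$ near a deterministic value. We instead bound it by a random quantity depending only on the non-null observations. An exponential inequality, valid for every signal size, compares this quantity with the number of signals above a threshold that few nulls exceed. We can then integrate out the nulls.

## 3. Basic estimates

Assume (H) until Section 7. Constants $C$ depend only on $\Gamma$, and constants $C_\delta$ may also depend on $a$ and $\delta$. In Sections 3–5, "large $L$" means larger than a threshold that may depend on fixed parameters, but not on $n,s,\theta$.

Define
$$f_\mu(x)=e^{-\mu^2/2}\cosh(\mu x),\qquad Y(x)=\frac{g(x)}{\phi(x)}=\int f_\mu(x)\,\Gamma(d\mu).$$
The function $f_\mu$ is the likelihood ratio of $|X|$ under $\mathcal N(\mu,1)$ against $\mathcal N(0,1)$. It is nondecreasing in $|x|$, and $Y$ is strictly increasing in $|x|$.

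We parametrise the weight by the point $z>0$ at which the ℓ-value is $1/2$:
$$w_z=\frac1{1+Y(z)},\qquad p_z(x)=1-\ell(x;w_z)=\frac{Y(x)}{Y(x)+Y(z)}.$$
Direct calculation gives
$$p_z\phi=\frac{(1-p_z)g}{Y(z)},\tag{1}$$
$$\Psi(z):=\sum_{i=1}^n\{p_z(X_i)-w_z\}=w_z(1-w_z)\Lambda'(w_z).\tag{2}$$
The function $\Lambda$ is concave. Let $\Psi_S$ be the part of the sum in (2) indexed by $S$. Put
$$N(z)=\frac{2nz\phi(z)}\alpha,\qquad Q(x)=2n\bar\Phi(x),$$
$$T(x)=\#\{j\in S:|X_j|>x\},\qquad V(x)=\#\{i\notin S:|X_i|>x\}.$$
Write $\mathrm{FDP}(x)$ for the FDP of $\{i:|X_i|>x\}$. Almost surely, every $\mathcal R_k$ has this form for some $x\ge0$.

We use three standard consequences of regular variation [4, Chapter 1]:

* $g(z+u)/g(z)\to1$ uniformly for $|u|\le1$.
* $\bar G(z)\sim zg(z)/\alpha$ (Karamata's theorem).
* For a fixed $\alpha'\in(\alpha,2)$, large $z$ and $0<x\le z$,
$$g(x)\le Cg(z)(z/x)^{1+\alpha'}.\tag{3}$$

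Inequality (3) is Potter's bound, extended to small $x$ by boundedness of $g$. It implies $g(z)\ge z^{-3}$ for large $z$.

Estimates like (ii) and (iii) below go back to Johnstone and Silverman [6]; see also [5].

**Lemma 1.** Let $e_z(x)=|p_z(x)-\mathbf 1\{|x|>z\}|$. As $z\to\infty$:

(i) $e_z(x)\le C\exp\{-\tfrac z2\min(1,||x|-z|)\}$.

(ii) $nE_0[w_z-p_z(X)]\sim 2n\bar G(z)/Y(z)\sim N(z)$.

(iii) $nE_0[p_z(X)^2]\le CN(z)/z^2$.

(iv) Uniformly for $0\le u\le1$,
$$nE_0[p_z(X)\mathbf 1\{|X|>z-u\}]=\frac{\alpha N(z)}{z^2}\{(1+o(1))uz+O(1)\}.$$

*Proof.* For $|x-z|\le1$,
$$Y(x)/Y(z)=(1+o(1))e^{(x-z)(x+z)/2}.\tag{4}$$
Also $p_z(x)\le Y(x)/Y(z)$ and $1-p_z(x)\le Y(z)/Y(x)$. With monotonicity of $Y$, this proves (i). It follows that
$$\int e_zg\le Cg(z)/z+Ce^{-z/2}\le Cg(z)/z.\tag{5}$$
By (1) and (5),
$$E_0p_z=\frac{1-2\bar G(z)+O(g(z)/z)}{Y(z)}.$$
Since $w_z=Y(z)^{-1}+O(Y(z)^{-2})$, this proves (ii).

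For (iii), note that $p_z^2\phi=p_z(1-p_z)g/Y(z)\le e_zg/Y(z)$, and apply (5). Finally, by (1) and (5), the left side of (iv) equals
$$\frac n{Y(z)}\Big\{2\int_{z-u}^zg+O(g(z)/z)\Big\},$$
which gives the stated expression. ∎

The next lemma removes the need for a signal strength assumption.

**Lemma 2.** Fix $\delta\in(0,1/10]$. There is $M=M(\Gamma,\delta)$ with the following property for large $L$. For $z\ge\sqrt{2L}$, define $\tau=\tau(z)$ by
$$Q(\tau)=MN(z)/L.\tag{6}$$
Then, for every $\theta\in\ell_0[s]$,
$$P_\theta\big\{\Psi_S(z)>(1+\delta^3)T(\tau)+\delta N(z)\big\}\le e^{-N(z)/(2\delta^2)}.\tag{7}$$

*Proof.* Write $N=N(z)$ and $\kappa=\delta^3$, and take $M\ge2/\kappa$. The constants $C$ below do not depend on $M$.

By (6), $\bar\Phi(\tau)=Mz\phi(z)/(\alpha L)\ge M\phi(z)/z$. On the other hand, $\bar\Phi(z-1)\sim e^{z-1/2}\phi(z)/z$. Thus $z-1\le\tau\le z$ for large $L$. Moreover, $\phi(\tau)\ge\tau\bar\Phi(\tau)\ge M\phi(z)\tau/z$, so
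$$p_z(x)\le Y(\tau)/Y(z)\le2/M\le\kappa\qquad(|x|\le\tau).\tag{8}$$

Let $X\sim\mathcal N(\mu,1)$, where without loss of generality $\mu>0$. Set
$$U=p_z(X)\mathbf 1\{|X|\le\tau\},\qquad I=\mathbf 1\{|X|>\tau\},\qquad r=EI.$$
Monotonicity of $f_\mu$ and (6) give
$$r\ge f_\mu(\tau)\frac{MN}{nL}.\tag{9}$$
By Lemma 1(iii),
$$EU^2\le f_\mu(\tau)E_0p_z^2\le Cr/M.\tag{10}$$

To bound $EU$, observe that for $b>0$,
$$\int_0^1\frac{\cosh(by)-1}{y^{1+\alpha'}}\,dy=\sum_{k\ge1}\frac{b^{2k}}{(2k)!\,(2k-\alpha')}\le C\frac{\sinh b}b\le C\cosh(b)\min(1,b^{-1}).$$
This is where $\alpha<2$ is needed. Using (3) and $f_\mu(0)\le1$, we obtain
$$\int_{-\tau}^\tau gf_\mu\le1+\int_{-\tau}^\tau g\,(f_\mu-f_\mu(0))\le1+C\tau g(\tau)f_\mu(\tau)\min\Big(1,\frac1{\mu\tau}\Big).$$
By (1), $EU\le Y(z)^{-1}\int_{-\tau}^\tau gf_\mu$. Also $w_z\ge Y(z)^{-1}-Y(z)^{-2}$, and both $Y(z)^{-2}$ and $\tau g(\tau)/Y(z)$ are at most $CN/n$. Hence
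$$EU-w_z\le\frac{CN}n\Big\{1+f_\mu(\tau)\min\Big(1,\frac1{\mu\tau}\Big)\Big\}.$$
If $\mu\tau\le L/2$, then $f_\mu(\tau)\le e^{L/2}$. If $\mu\tau>L/2$, we use (9). In both cases,
$$EU-w_z\le Ce^{L/2}N/n+Cr/M.\tag{11}$$

Since $UI=0$ and $0\le U\le\kappa$ by (8),
$$e^{U/\kappa-I}\le1+U/\kappa+U^2/\kappa^2-I/2.$$
Choose $M$ to be a large enough multiple of $\kappa^{-2}$. Then (10) and (11) give
$$\log Ee^{(U-w_z)/\kappa-I}\le Ce^{L/2}N/(\kappa n).$$
Multiply these moment bounds over the at most $s=ne^{-L}$ signals. The event in (7) implies $\sum_{j\in S}\{(U_j-w_z)/\kappa-I_j\}>\delta N/\kappa$. By Markov's inequality, its probability is at most
$$\exp\{-(\delta-Ce^{-L/2})N/\kappa\}.$$
This proves (7) for large $L$. ∎

## 4. A random upper bound for the weight

Fix $\delta\in(0,1/10]$ and $\theta\in\ell_0[s]$, and let $L$ be large. Set $N_0=\delta$ for EB and $N_0=a/\delta^2$ for HB. Consider the grid $N_k=N_0(1+\delta)^k$, $k\ge0$, stopped at the first $k$ with $N_k\ge2s$.

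Define $z_k\ge1$ by $N(z_k)=N_k$. Since $N_k\le(N_0+3)s$, these points exist and satisfy $z_ke^{-z_k^2/2}\le C_\delta e^{-L}$. Thus $z_k^2\ge2L$ for large $L$.

Let $k_*$ be the first $k$ such that
$$\Psi_S(z_k)\le(1-3\delta)N_k.\tag{12}$$
It exists because $\Psi_S\le s$. Write
$$z_*=z_{k_*},\quad N_*=N_{k_*},\quad w_*=w_{z_*},\quad\tau_*=\tau(z_*),\quad T_*=T(\tau_*).$$
All of these depend only on $X_S=(X_j)_{j\in S}$.

**Lemma 3.**

(i) There is a function $\Xi\ge0$ of $X_S$ such that $E\Xi^2\le C\delta^4$ and
$$N_*\le(1+C\delta)T_*+N_0+\Xi.\tag{13}$$

(ii) There is an event $\mathcal E$ with $P(\mathcal E^c)\le C_\delta/L$ on which
$$1-\ell_i\le(1+\delta)\max\{p_{z_*}(X_i),w_*\}\quad\text{for all }i.\tag{14}$$
For EB, we also have $\hat w\le w_*$ on $\mathcal E$.

*Proof.* (i) Call $k$ bad if the event in (7) occurs at $z_k$. Let $\Xi=2\max\{N_k:k\text{ bad}\}$, with $\max\emptyset=0$. Since $e^{-y}\le6y^{-3}$,
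$$E\Xi^2\le4\sum_kN_k^2e^{-N_k/(2\delta^2)}\le C\delta^6\sum_kN_k^{-1}\le C\delta^4.$$
If $k_*=0$ or $k_*-1$ is bad, (13) is immediate. Otherwise, (12) fails at $k=k_*-1$, and so
$$(1-4\delta)N_k\le(1+\delta^3)T(\tau(z_k)).$$
By (6), $\tau(z_k)\ge\tau_*$. This gives (13).

(ii) Let $\mathcal E=\{\Psi(z_*)\le-\delta N_*\}$. There are at least $n(1-e^{-L})$ nulls. By Lemma 1, conditionally on $X_S$, the null part of $\Psi(z_*)$ has mean at most $-(1-\delta)N_*$ and variance at most $CN_*/L$. Chebyshev's inequality and (12) give
$$P(\mathcal E^c\mid X_S)\le\frac C{\delta^2N_*L}\le\frac{C_\delta}L.$$
On $\mathcal E$, (2) and concavity give $\Lambda'(w)\le-\delta N_*/w_*$ for $w\ge w_*$.

For EB, Lemma 1(ii) gives $nw_*\sim N_*/(2\bar G(z_*))$, so $w_*>1/n$ for large $L$. Therefore $\hat w\le w_*$, which implies (14).

For HB, the posterior density is proportional to
$$w^{1-a}\psi(w)\exp\{(a-1)\log w+\Lambda(w)\}.$$
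On $[w_*,1)$ the exponent has derivative at most $(a-1-\delta N_*)/w_*\le-1/(\delta w_*)$. Thus, for $w\ge w_*$ and $u\ge0$, the posterior density at $w+u$ is at most $e^{-u/(\delta w_*)}$ times its value at $w$. Integrating gives
$$\Pi(w>w_*+u\mid X)\le e^{-u/(\delta w_*)}.\tag{15}$$
The posterior mean of $\max(1,w/w_*)$ is therefore at most $1+\delta$.

Finally, $1-\ell(x;w)=wY(x)/(1+w(Y(x)-1))$. This is at most $w$ if $Y(x)\le1$, and at most $p_{z_*}(x)\max(1,w/w_*)$ if $Y(x)\ge1$. Taking posterior means proves (14). ∎

Next we show that all rejection sets with threshold above $\tau_*$ have small FDP. The martingale in the proof is the one used for FDR control in [8].

**Lemma 4.** Let $F=\sup_{x\ge\tau_*}\mathrm{FDP}(x)$. Then $P(F>u)\le C_\delta/(uL)$ for all $u>0$, and $EF\le C_\delta\varepsilon$.

*Proof.* Let $\bar T(x)=ET(x)$ and
$$Z(x)=\max\Big\{\frac{1+T(x)}{1+\bar T(x)},\frac{1+\bar T(x)}{1+T(x)}\Big\},\qquad Z=\sup_{x\ge0}Z(x).$$
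We first show that $EZ^4\le C$. This is trivial if $S$ is empty. Otherwise choose $x_k$ with $\bar T(x_k)=m_k:=\min(2^k,|S|)$, for $0\le k\le\lceil\log_2|S|\rceil$. Monotonicity gives $Z\le2\max_kZ(x_k)$.

Each $T(x_k)$ is a sum of independent Bernoulli variables. Hence $P(T(x_k)<m_k/2)\le e^{-m_k/8}$ and $E(T(x_k)-m_k)^4\le3m_k^2+m_k$. It follows that
$$E[Z(x_k)^4;Z(x_k)>2]\le(1+m_k)^4e^{-m_k/8}+\frac{16(3m_k^2+m_k)}{(1+m_k)^4}.$$
The sum of these bounds over $k$ is at most an absolute constant. Thus $EZ^4\le C$.

The ratio
$$\frac{\bar T(x)}{Q(x)}=\frac1n\sum_{j\in S}E_0[f_{\theta_j}(X)\mid|X|>x]$$
is nondecreasing in $x$. Therefore $Q/(1+\bar T)$ is nonincreasing. By (6) and (13),
$$H:=\sup_{x\ge\tau_*}\frac{Q(x)}{1+T(x)}\le Z^2\frac{Q(\tau_*)}{1+T_*}\le\frac{C_\delta}LZ^2(1+\Xi).$$
Cauchy–Schwarz gives $EH\le C_\delta/L$.

We have $\mathrm{FDP}(x)\le V(x)/(1+T(x))$, so $F\le H\sup_xV(x)/Q(x)$. The process $V(x)/Q(x)$, $x\ge0$, is a nonnegative martingale of mean at most one, independent of $X_S$. Its maximal inequality gives $P(F>u\mid X_S)\le H/u$. Taking expectations proves the tail bound. Integrating $\min\{1,C_\delta/(uL)\}$ over $u\in(0,1)$ bounds $EF$. ∎

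## 5. Proofs of Theorems 1 and 3

Define
$$W=(1+\delta)\sum_{i\notin S}p_{z_*}(X_i)\,\mathbf 1\Big\{|X_i|>z_*-\frac{\log L}{z_*}\Big\}.$$
By Lemma 1(iii)–(iv) and $z_*^2\ge2L$, for large $L$,
$$E[W\mid X_S]\le(1+2\delta)\frac{\alpha\varepsilon}2N_*,\qquad\operatorname{Var}(W\mid X_S)\le\frac{CN_*}L.\tag{16}$$

By (4), every null omitted from $W$ has $p_{z_*}(X_i)\le C/L$. Also $w_*\le C/L$. Consider any set $\{i:|X_i|>x\}$ with size $R\ge1$ and posterior FDR $\bar\ell$. Apply (14) to its nulls and $1-\ell_j\le1$ to its signals. On $\mathcal E$, this gives
$$(1-\bar\ell-C/L)R\le T(x)+W,\tag{17}$$
or equivalently
$$\mathrm{FDP}(x)\le\bar\ell+C/L+W/R.\tag{18}$$

### Proof of Theorem 1(a)

By enlarging the constant, we may assume that $L$ is large. Take $\delta=1/10$. If $x\ge\tau_*$, then $\mathrm{FDP}(x)\le F$. If $x<\tau_*$, then $R\ge1\vee T_*$ in (18). Thus
$$\max_k(\mathrm{FDP}(\mathcal R_k)-\bar\ell_k)_+\le\mathbf 1_{\mathcal E^c}+F+\frac CL+\frac W{1\vee T_*}.$$
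By (13), $E[N_*/(1\vee T_*)]\le C_\delta$. Lemmas 3 and 4 and (16) now give the result. ∎

### Proof of Theorem 1(b)

Let $x$ be a threshold defining the Cℓ rejection set. The event $\mathcal E^c\cup\{F>t\}$ has probability at most $C_\delta/(tL)=o(\varepsilon)$. Outside this event, $\mathrm{FDP}_t>t$ requires $R\ge1$ and $x<\tau_*$. We work in this situation, where (17) and (18) hold with $\bar\ell$ replaced by $t$.

Put $J=N_0+\Xi$. We split into two cases, both determined by $X_S$.

*Case 1: $T_*\ge J/\delta$.* Then $T_*\ge1$, and (13) gives $N_*\le(1+C\delta)T_*$. By (17),
$$\frac{T(x)}R\ge\Big(1-t-\frac CL\Big)\frac{T(x)}{T(x)+W}.$$
Since $T(x)\ge T_*$, it follows that
$$\mathrm{FDP}_t-t\le C/L+(1-t)W/T_*.$$
By (16), this case contributes at most $C/L+(1+C\delta)\alpha(1-t)\varepsilon/2$ to $E(\mathrm{FDP}_t-t)_+$.

*Case 2: $T_*<J/\delta$.* Call this event $\mathcal B$. On it, $N_*\le CJ/\delta$. Since $EJ^2\le C_\delta$, (16) gives
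$$E[W;\mathcal B]\le C_\delta\varepsilon,\qquad E[W^2;\mathcal B]\le C_\delta/L.$$
Fix an integer $K\ge1$. If $R>K$, then (18) gives $\mathrm{FDP}_t-t\le C/L+W/K$.

If $R\le K$, the FDP lies in a fixed finite set. So there is $\gamma=\gamma(t,K)>0$ such that $\mathrm{FDP}_t>t$ implies $\mathrm{FDP}_t\ge t+\gamma$. For large $L$, (18) then forces $W\ge\gamma/2$.

By Markov's inequality for $W^2$, Case 2 contributes in total at most
$$\frac CL+\frac{C_\delta\varepsilon}K+\frac{C_\delta}{\gamma^2L}.$$

All these bounds are uniform in $\theta$. Add them and divide by $\varepsilon$. Let $L\to\infty$, then $K\to\infty$, and finally $\delta\to0$. ∎

### Proof of Theorem 3

Put $\lambda=t/(1-t)$. The ratio $\bar G(x)/\bar\Phi(x)=E_0[Y(X)\mid X>x]$ increases to infinity on $[0,\infty)$. At $x=z_*-1$ it is $O(z_*^2e^{-z_*}Y(z_*))$. Hence, for large $L$, the q-value rule with weight $w_*$ has a threshold $\chi>z_*-1$, determined by $\bar\Phi(\chi)=\lambda\bar G(\chi)/Y(z_*)$. Lemma 1(ii) and (13), with $N_0=\delta$, give
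$$Q(\chi)\le(1+\delta)\lambda N_*\le\lambda(1+C\delta)T_*+2\lambda(\delta+\Xi).\tag{19}$$

On $\mathcal E$ we have $\hat w\le w_*$, so the actual threshold is at least $\chi$. If it is at least $\tau_*$, the FDP is at most $F$. Otherwise the FDP is at most
$$\frac{V(\chi)}{1\vee(V(\chi)+T_*)}.$$
Condition on $X_S$. If $T_*=0$, this ratio has mean at most $Q(\chi)$. If $T_*\ge1$, Jensen's inequality bounds its mean by $Q(\chi)/(Q(\chi)+T_*)$. In both cases (19) bounds the mean by $t+C\lambda(\delta+\Xi)$.

Lemmas 3 and 4 now give $\mathrm{FDR}\le t+C\lambda\delta+C_\delta\varepsilon$. Let $L\to\infty$ and then $\delta\to0$. ∎

## 6. Proof of Theorem 2

As in [1], we bracket the weight and the threshold between deterministic values. Brackets of fixed relative width suffice, because identity (24) below isolates the second-order term.

Put
$$m=s\rho\asymp s,\qquad\omega=\frac{\alpha m\varepsilon}2,\qquad\beta=\frac{sd\log L}{\sqrt{2L}}.$$
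Then $\omega+\beta=o(s)$. Fix $\delta\in(0,1/10]$, and define $z_\pm\ge1$ and $x_\pm$ by
$$N(z_\pm)=(1\pm\delta)m,\qquad Q(x_\pm)=(1\pm\delta)\frac{tm}{1-t}.$$
Gaussian tail estimates give $z_\pm^2=2L+\log L+O(1)$ and $x_\pm^2=2L-\log L+O(1)$. Thus, for $z\in\{z_\pm\}$ and $x\in\{x_\pm\}$,
$$z-x\sim\frac{\log L}{\sqrt{2L}}.\tag{20}$$

**Step 1: expectations.** Let
$$h(y)=\sum_{j\in S}\{\phi(y-|\theta_j|)+\phi(y+|\theta_j|)\}$$
be the sum of the densities of the non-null $|X_j|$. Uniformly on the window $|y-\sqrt{2L}|\le10(\log L)/\sqrt L$,
$$ET(y)=m+o(s),\qquad h(y)=(1+o(1))sd+O(s/L).$$
The first relation holds because $\Phi$ is Lipschitz. For the second, $\phi(y-|\theta_j|)/\phi(u_j)\to1$ uniformly when $|u_j|\le3\sqrt{\log L}$. For other $j$, both of these densities are $O(1/L)$. The terms $\phi(y+|\theta_j|)$ are always $O(1/L)$.

Let $z$ be any point with $N(z)\asymp s$. Outside the window, Lemma 1(i) gives $e_z=O(1/L)$. Over the window, $e_z$ has integral $O(L^{-1/2})$. Therefore
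$$\sum_{j\in S}Ee_z(X_j)=O(sd/\sqrt L+s/L)=o(\omega+\beta).\tag{21}$$
Define
$$A(z,x)=\sum_{i\notin S}p_z(X_i)\mathbf 1\{|X_i|>x\},\qquad B(z,x)=\sum_{j\in S}(1-p_z(X_j))\mathbf 1\{|X_j|>x\}.$$
For $z\in\{z_\pm\}$ and $x\in\{x_\pm\}$, Lemma 1(iv), (20) and (21) give
$$|EA(z,x)-\omega|\le(\delta+o(1))\omega,\qquad EB(z,x)=\int_x^zh+o(\omega+\beta)=\beta+o(\omega+\beta).\tag{22}$$
Both $A$ and $B$ are sums of independent $[0,1]$-valued variables, so their variances are at most their means.

**Step 2: the weight.** Define $z'_\pm$ by $N(z'_\pm)=(1\pm\delta/2)m$. By Step 1 and Lemma 1, $\Psi(z'_\pm)$ has mean $\mp\delta m/2+o(s)$ and variance $O(s)$. So, with probability $1-O(1/s)$,
$$\Psi(z'_+)\le-\delta m/4,\qquad\Psi(z'_-)\ge\delta m/4.$$
For EB, this implies $w_{z_-}\le\hat w\le w_{z_+}$.

For HB, the log-posterior is concave, and the log-prior has derivative $O(1/w)$ at $w=w_{z'_\pm}$. The derivative of the log-posterior is therefore at most $-\delta m/(5w)$ at $w=w_{z'_+}$, and at least $\delta m/(5w)$ at $w=w_{z'_-}$. Since $w_z\sim N(z)/(2n\bar G(z))$,
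$$\frac{w_{z_\pm}}{w_{z'_\pm}}\to\frac{1\pm\delta}{1\pm\delta/2}.$$
The argument for (15), applied on both sides, shows that the posterior mass outside $[w_{z_-},w_{z_+}]$ is at most $2e^{-cs}$ for some $c>0$.

In either case, with probability $1-O(1/s)$,
$$p_{z_-}(X_i)-1/s\le1-\ell_i\le p_{z_+}(X_i)+1/s\quad\text{for all }i.\tag{23}$$

**Step 3: the threshold.** For any $x$ we have the identity
$$\Delta(x):=V(x)-\sum_{|X_i|>x}\ell_i=\sum_{i\notin S,\ |X_i|>x}(1-\ell_i)-\sum_{j\in S,\ |X_j|>x}\ell_j.\tag{24}$$
Suppose (23) holds and $V(x_+)=O(s)$. Then, for all $x\in[x_+,x_-]$,
$$A(z_-,x_-)-B(z_-,x_+)-O(1)\le\Delta(x)\le A(z_+,x_+)-B(z_+,x_-)+O(1).\tag{25}$$

Fix $\eta>0$. Let $\mathcal G$ be the event that (23) holds and that $V(x_\pm)$, $T(x_\pm)$ and the four sums in (25) are within $\eta m$ of their means. Chebyshev's inequality gives $P(\mathcal G^c)=O(1/s)$.

On $\mathcal G$, the posterior FDR at threshold $x_\pm$ equals
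$$\frac{V(x_\pm)-\Delta(x_\pm)}{V(x_\pm)+T(x_\pm)}=\frac{(1\pm\delta)t}{1\pm\delta t}+O(\eta)+o(1).$$
Choose $\eta\le\delta$ so small that this is eventually below $t$ at $x_-$ and above $t$ at $x_+$. On $\mathcal G$, the Cℓ procedure then has a threshold $\hat x\in[x_+,x_-]$.

Since $E|T(x_\pm)-m|=o(s)$, this proves $\mathrm{FNR}_t=1-\rho+o(1)$.

**Step 4: the FDP.** On $\mathcal G$, the number $R$ of rejections satisfies $R<n$ and $|(1-t)R/m-1|\le3\delta$ for large $n$. Maximality of $R$ gives
$$tR-1\le\sum_{|X_i|>\hat x}\ell_i\le tR.$$
Hence $\mathrm{FDP}_t-t=(\Delta(\hat x)+O(1))/R$. By (22), (25) and the variance bounds,
$$E\big[|\Delta(\hat x)-(\omega-\beta)|;\mathcal G\big]\le(2\delta+o(1))(\omega+\beta)+O\big(1+\sqrt{\omega+\beta}\big).$$
Since $\omega+\beta=o(s)$, we obtain $E|\mathrm{FDP}_t-t|\to0$.

If $s\varepsilon\to\infty$, then $\omega\to\infty$ and $P(\mathcal G^c)=o(\omega/m)$. Consequently,
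$$E\Big|\mathrm{FDP}_t-t-(1-t)\frac{\omega-\beta}m\Big|\le(C\delta+o(1))\frac{\omega+\beta}m.$$
Here $\delta$ is arbitrary, $\omega/m=\alpha\varepsilon/2$, and $\beta/m=(\varepsilon/2)\sqrt{2L}\,d/\rho$. The expansion follows. ∎

## 7. Proof of Theorem 4

The monotonicity of $Y$ and identities (1)–(2) do not use (H). The function $\log Y$ is convex and strictly increasing on $[0,\infty)$, so its slope on $[1,\infty)$ is at least some $c>0$. For $z\ge2$, it follows that
$$\int p_zg\le2\bar G(z/2)+e^{-cz/2}.$$
Let $\sigma^2=\int x^2g(x)\,dx\in(1,\infty]$. Then $z^2\int p_zg$ is bounded, and it tends to zero if $\sigma^2<\infty$.

Fix $\eta\in(0,1/2)$. Let $\theta$ have $\lfloor\eta n\rfloor$ coordinates equal to $\mu=1/z$ and the rest zero, where $z$ is a large constant to be chosen. We have
$$f_\mu(x)-1\ge\frac{\mu^2}2\{(1-\mu^2/2)x^2-1\}.$$
Use (1), the bound $w_z\le1/Y(z)$ and the law of large numbers. As $n\to\infty$, $z^2Y(z)\Psi(z)/n$ converges in probability to a limit that is at least
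$$-z^2\int p_zg+\frac\eta2\Big\{\Big(1-\frac1{2z^2}\Big)\int x^2(1-p_z)g-1\Big\}.$$
By monotone convergence, the expression in braces tends to $\sigma^2-1\in(0,\infty]$ as $z\to\infty$. The whole display is therefore positive for large $z$. Fix such a $z$, with $e^{-cz}<t$ as well.

With probability tending to one, $\Psi(z)>0$ and hence $\hat w>w_z$. Every $|X_i|>2z$ then has
$$\ell_i\le Y(z)/Y(2z)\le e^{-cz}<t.$$
Its q-value is no larger, because $\bar G(x)/\bar\Phi(x)\ge Y(x)$ for $x\ge0$. Both procedures therefore use a threshold $x\in[0,2z]$.

The Gaussian hazard bound $\phi(y)/\bar\Phi(y)\le1+y_+$ gives, for such $x$,
$$P_\mu(|X|>x)\le2\bar\Phi(x-\mu)\le e^{\mu(1+2z)}\,2\bar\Phi(x)\le e^3P_0(|X|>x).$$
Apply the Glivenko–Cantelli theorem separately to the nulls and the signals. Both procedures then satisfy
$$\liminf_{n\to\infty}\mathrm{FDR}\ge\frac{1-\eta}{1-\eta+e^3\eta}.$$
This holds for every fixed $\eta$. A diagonal choice of $\eta=\eta_n\to0$, with the corresponding values of $z$, proves the theorem. ∎
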